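\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Hom}{Hom}

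\title{Lattice polytopes with a given Hodge vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge vector of a lattice polytope is its local $h^*$-vector without the zeroes at both ends. Kurylenko and Nill constructed infinite families of lattice polytopes with the same Hodge vector and asked which other families exist. We answer this for spanning polytopes in every fixed dimension. We describe a construction, called a twist, that contains their generalized Lawrence twists and multiplies the Hodge vector by an explicit integer. Our main theorem is the converse: in each dimension, all but finitely many spanning lattice polytopes with a given nonzero Hodge vector are twists of polytopes of smaller dimension. This extends the finiteness theorems of Hensley and of Esterov to Hodge vectors of arbitrary length. In particular, only finitely many of these polytopes have lattice width greater than one. The proof compares a sequence of polytopes with its limit projection by means of the support of an irreducible hypergeometric $D$-module.
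\end{abstract}

\maketitle

\section{Introduction and main result}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Stanley \cite{Sta} defined its \emph{local $h^*$-polynomial}
\[
\ell^*_P(t)=\sum_{\varnothing\le F\le P}(-1)^{\dim P-\dim F}\,h^*_F(t)\,g_{[F,P]^*}(t),
\]
where $g_{[F,P]^*}$ is the toric $g$-polynomial of the dual of the interval $[F,P]$ in the face lattice. Its coefficients are the Hodge numbers of the top weight part of the primitive cohomology of a generic hypersurface with Newton polytope $P$ in $(\C^*)^d$, see \cite{BM,KS}. Deleting the zeroes at both ends of the coefficient vector leaves the \emph{Hodge vector} of $P$ \cite{RRV,KN}. We write $l$ for its length.

The polytope is \emph{thin} if $\ell^*_P=0$. The \emph{codegree} $\codeg P$ is the least $r$ such that $rP$ has a lattice point in its relative interior. The polynomial $\ell^*_P$ is divisible by $t^{\codeg P}$ and symmetric about $(d+1)/2$. Hence $P$ is thin if $2\codeg P>d+1$, and in this case it is called \emph{trivially thin}. Finally, $P$ is \emph{spanning} if its lattice points generate $\Z^d$ affinely. We refer to \cite{BKN} for a survey.

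Which polytopes share a given nonzero Hodge vector? For the $h^*$-vector, Batyrev \cite{Bat} showed that there are finitely many up to lattice pyramids. For the Hodge vector, two finiteness theorems are available. If $l=d$, then the first entry counts the interior lattice points of $P$, and there are finitely many polytopes by Hensley \cite{Hen} and Lagarias and Ziegler \cite{LZ}. If $P$ is the Cayley polytope of an irreducible tuple of $q$ polytopes in $\R^q$, then $l=1$, and finiteness is Esterov's theorem on tuples of given mixed volume \cite{Est}. In general, Nill and Ziegler \cite{NZ} proved that all but finitely many $d$-polytopes without interior lattice points project onto such a polytope of smaller dimension, but this gives no control of the Hodge vector. For the zero vector, see \cite{BKN,Kur,Sel,KnN}.

Kurylenko and Nill \cite{KN} showed that finiteness fails in general. If $P_1,\dots,P_k$ lie in a $k$-dimensional rational subspace $U$ and $P_{k+1}$ is full-dimensional, then the Hodge vector of the Cayley polytope $P_1*\cdots*P_{k+1}$ is $\MV(P_1,\dots,P_k)$ times that of the projection of $P_{k+1}$ along $U$. They call this a \emph{generalized Lawrence twist}. The first of their two closing questions asks whether infinite families with constant Hodge vector can arise in other ways than by such twists and by free joins.

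In this paper we determine all sources of infinite families of spanning polytopes of fixed dimension. The polytope $P_1*\cdots*P_k$ above projects along $U$ onto a unimodular simplex. What is needed is to allow any trivially thin polytope in place of that simplex.

\begin{dfn}\label{def:twist}
Let $P=F*G$ be a spanning Cayley polytope of two nonempty lattice polytopes. Let $U$ be the intersection of the linear spaces parallel to $F$ and to $G$, and let $\bar F$ and $\bar G$ be the projections along $U$. We call $P$ a \emph{twist} of $\bar G$ if
\[
\dim F+1=2\codeg\bar F .
\]
The \emph{multiplicity} of the twist is
\[
V=\sum_{F'}(-1)^{\dim F-\dim F'}\,g_{[F',F]^*}(1)\,\Vol(F').
\]
Here $\Vol$ is the normalized volume, and $F'$ runs over the faces of $F$ to which $U$ is parallel. For $U=0$ this includes the empty face, with volume $1$.
\end{dfn}

For $U=0$, a twist is a free join with a polytope whose Hodge vector has length at most one. For $U\neq0$, the polytope $\bar F$ is trivially thin. The multiplicity does not depend on $G$.

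\begin{thm}\label{thm:twist}
If $P$ is a twist of $\bar G$ of multiplicity $V$, then $\ell^*_P(t)=V\,t^{\codeg\bar F}\,\ell^*_{\bar G}(t)$.
\end{thm}

When $U\ne0$, we may stretch $G$ along $U$ at will, so the twist belongs to an infinite family with constant Hodge vector. Our main result is that nothing else happens infinitely often.

\begin{thm}\label{thm:main}
Let $d$ and $N$ be positive integers. Up to isomorphism, there are only finitely many $d$-dimensional spanning lattice polytopes $P$ with $0<\ell^*_P(1)\le N$ that are not twists.
\end{thm}

Thus, for each dimension and each nonzero Hodge vector, a finite list of polytopes generates all spanning examples by repeated twisting. For $d\le l+2$, and in particular for $d\le4$, the constructions of \cite{KN} suffice. For $d=l+4$ they do not. Both the spanning hypothesis and the fixed dimension are used in the proof, and we obtain no explicit bound for the size of the list.

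The proof passes from a sequence of polytopes to a limit projection, using a compactness principle for subtori that goes back to Lawrence \cite{Law}. We show that the number of directions lost in the limit equals the codimension of the support of a hypergeometric $D$-module. This support singles out a face $F$ satisfying the equation in Definition~\ref{def:twist}. To see that $F$ is a proper face, we combine Esterov's theorem with the description of dual defective configurations by Furukawa and Ito \cite{FI}. That description was applied to vanishing Newton numbers by Selyanin \cite{Sel}.

Section~\ref{sec:config} contains the combinatorial tools, and Section~\ref{sec:support} studies the hypergeometric module. Theorems~\ref{thm:twist} and~\ref{thm:main} are proved in Sections~\ref{sec:twist} and~\ref{sec:finite}. Section~\ref{sec:appl} gives applications and open questions.

\section{Vector configurations and local Ehrhart theory}\label{sec:config}

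We will have to contract vertices of polytopes, so we work with arbitrary vector configurations.

\subsection{Lifts, contractions and Cayley functionals}

A \emph{configuration} is a tuple $A=(a_1,\dots,a_n)$ of vectors that generate a lattice $M$. Repetitions and zero vectors are allowed. We also regard $A$ as a linear map $\R^n\to M_\R$. Let $K$ be the cone spanned by $A$, let $\Lambda=\ker A\cap\Z^n$, and let $\SS=\Lambda_\R/\Lambda\subseteq(\R/\Z)^n$. Then $A\lambda\in M$ if and only if the class of $\lambda$ lies in $\SS$. We call $A$ \emph{homogeneous} if a linear form, the \emph{height}, is $1$ on every $a_i$. In that case $\conv A$ is a spanning lattice polytope.

For a primitive sublattice $U\subseteq M$, let $\bar A=A/U$ consist of the images of the $a_i$ in $M/U$. We call $A$ a \emph{lift} of $\bar A$ with \emph{kernel} $U$. Bars denote the data of $\bar A$, and $k$ denotes the rank of $U$. The map $A$ induces an isomorphism $\bar\Lambda/\Lambda\cong U$.

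For $\sigma\subseteq[n]$, the \emph{contraction} $A/\sigma$ consists of the images of the $a_i$ with $i\notin\sigma$ in the quotient of $M$ by the saturated lattice spanned by the $a_i$ with $i\in\sigma$. Its torus is the coordinate projection of $\SS$.

A \emph{Cayley functional} is a nonzero $\varphi\in M^*$ that takes only the values $0$ and $1$ on $A$. Put $F_\varphi=\{i:\varphi(a_i)=1\}$, and let $\rk_A\varphi$ be the rank of these vectors. Let $\mu_A(\varphi)$ be the minimum of $\varphi$ on the interior lattice points of $K$. Equivalently,
\begin{equation}\label{eq:mu}
\mu_A(\varphi)=\min\Big\{\sum_{i\in F_\varphi}\lambda_i\ :\ \lambda\in\R_{>0}^n,\ \lambda\bmod\Z^n\in\SS\Big\}.
\end{equation}
The coordinates $\lambda_i$ with $i\notin F_\varphi$ can be made positive by adding integers. So $\mu_A(\varphi)$ is the codegree of the polytope obtained by contracting the complement of $F_\varphi$. Hence a spanning polytope $P$, with configuration $A$ of all its lattice points, is a twist if and only if
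\begin{equation}\label{eq:tight}
2\mu_A(\varphi)=\rk_A\varphi\quad\text{for a Cayley functional $\varphi$ other than the height.}
\end{equation}

\subsection{A relative version of the local $h^*$-polynomial}

For a face $\theta$ of $K$, write $g_\theta=g_{[\theta,K]^*}$, and let $\Vol(\theta)$ be the normalized volume of $\conv(0,A\cap\theta)$ in its linear span. Define
\[
\nu(A,U)=\sum_{\theta\,:\,U\subseteq\lin\theta}(-1)^{\codim\theta}g_\theta(1)\Vol(\theta),\qquad \nu(A)=\nu(A,0).
\]
We call $A$ \emph{thin} if $\nu(A)=0$. If $A$ is homogeneous and $P=\conv A$, then $\nu(A)=\ell^*_P(1)$.

Suppose in addition that $U$ has height zero. Let $P^{(p)}$ be $P$ with respect to the lattice $M+\frac1pU$. This refinement multiplies $\Vol(\theta)$ by $p^{\dim(U_\R\cap\lin\theta)}$, so
\begin{equation}\label{eq:limit}
\nu(A,U)=\lim_{p\to\infty}p^{-k}\,\ell^*_{P^{(p)}}(1).
\end{equation}
Since $P^{(p)}$ projects onto $\conv\bar A$, its codegree is at least that of $\conv\bar A$.

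\subsection{Triangulations}

For a regular triangulation $\cT$ of a configuration, put
\[
\ell(\cT)=\sum_\theta(-1)^{\codim\theta}g_\theta(1)\cdot\#\{\text{maximal cones of }\cT|_\theta\}.
\]
Call the configuration \emph{essential} if $\ell(\cT)>0$ for some $\cT$. For an independent set $\sigma\subseteq[n]$, let $b_U(\sigma)$ be the number of points of $\beta+M$ in the open parallelepiped spanned by $\sigma$, where $\beta\in U_\R$ is generic. In particular $b_0(\varnothing)=1$.

\begin{lem}\label{lem:box}
Let $b$ be the maximum of $b_U(\sigma)$ over the independent sets $\sigma$ for which $A/\sigma$ is essential. Then $b\le\nu(A,U)\le C_n\,b$, where $C_n$ depends only on $n$.
\end{lem}

\begin{proof}
First let $A$ be homogeneous, and let $\cT$ be any regular triangulation. Suppose that $\lin\theta$ contains $U$. The half-open parallelepiped of a maximal cone of $\cT|_\theta$ contains as many points of $\beta+M$ as its normalized volume. Each of these lies in the open parallelepiped of exactly one face. Moreover, $b_U(\sigma)\neq0$ forces $U\subseteq\lin\sigma$. Summing over $\theta$ gives
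\begin{equation}\label{eq:KS}
\nu(A,U)=\sum_{\sigma\in\cT}b_U(\sigma)\,\ell(\cT/\sigma),
\end{equation}
where $\cT/\sigma$ is the link of $\sigma$, a regular triangulation of $A/\sigma$. The number $\ell(\cT/\sigma)$ is the value at $1$ of a relative local $h$-polynomial, so it is nonnegative by \cite[Theorem~6.1]{KS}. For $U=0$, equation \eqref{eq:KS} is the decomposition formula of \cite[Lemma~7.12]{KS} at $t=1$.

For general $A$, let $\hat A$ consist of $\hat a_0=(1,0)$ and the vectors $(1,a_i)$, and let $\hat U=\Z\hat a_0\oplus U$. Then $\nu(A,U)=\nu(\hat A,\hat U)$ and $b_U(\sigma)=b_{\hat U}(\sigma\cup\{0\})$. Every regular triangulation of $A/\sigma$ is the link of $\sigma\cup\{0\}$ in a regular triangulation of $\hat A$: extend positive weights defining it by zero, and refine. So \eqref{eq:KS} for $\hat A$ gives the lower bound.

For the upper bound, choose a triangulation of $\hat A$ whose maximal simplices all contain $\hat a_0$. Then only simplices containing $\hat a_0$ contribute to \eqref{eq:KS}. Their number and the values of $\ell$ are bounded in terms of $n$.
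\end{proof}

We now express $\nu(A,U)$ in terms of $\bar A$. For $\sigma\subseteq[n]$, let $E_\sigma\subseteq\bar\Lambda$ be the lattice of relations of $\bar A$ supported in $\sigma$. Call $\sigma$ \emph{admissible} if it is the support of a relation of $\bar A$, possibly the zero relation, and $\bar A/\sigma$ is not thin. Call $\sigma$ \emph{transversal} if it is independent in $A$ and its span contains $U$. This means that $A$ maps $E_\sigma$ injectively onto a sublattice of finite index in $U$. We denote this index by $i_A(\sigma)$.

\begin{lem}\label{lem:adm}
We have $\nu(A,U)>0$ if and only if there is an admissible transversal set. In that case $\nu(A,U)\le C\max i_A(\sigma)$, where $\sigma$ runs over these sets and $C$ depends only on $\bar A$.
\end{lem}

\begin{proof}
The number $b_U(\sigma')$ counts the points of $\bar\SS$ with support $\sigma'$ over a generic point of $U_\R/U$. Suppose that it is positive and that $A/\sigma'$ is essential. Then $\sigma'$ is transversal. Let $\sigma\subseteq\sigma'$ be the support of a generic element of $E_{\sigma'}$, so that $E_\sigma=E_{\sigma'}$. The set $\sigma'\setminus\sigma$ is independent in $\bar A/\sigma$, has an essential contraction, and has a lattice point in its open parallelepiped. By Lemma~\ref{lem:box}, $\sigma$ is admissible.

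The points of $\bar\SS$ supported in $\sigma'$ form a finite union of cosets of $E_{\sigma,\R}/E_\sigma$. Each coset covers $U_\R/U$ with degree $i_A(\sigma)$. Together with Lemma~\ref{lem:box}, this proves one implication and the bound.

Conversely, let $\sigma$ be admissible and transversal. Lemma~\ref{lem:box} gives an independent set $\sigma''$ of $\bar A/\sigma$ that has an essential contraction and is the support of a point of the torus of $\bar A/\sigma$. The preimage of this point in $\bar\SS$ contains a coset of $E_{\sigma,\R}/E_\sigma$. This coset covers $U_\R/U$, and its generic point has support $\sigma\cup\sigma''$. Thus $b_U(\sigma\cup\sigma'')>0$, and $\nu(A,U)>0$.
\end{proof}

\section{The support of the hypergeometric module}\label{sec:support}

\subsection{The module}

The torus $T=\Hom(M,\C^*)$ acts with weights $a_i$ on the space $\A^n$ of coefficients of $f=\sum c_ix^{a_i}$. Let $\cG$ be the top de Rham cohomology of $e^{-f}$ along $T$. It is generated over $\C[c]$ by the classes $\Phi_m$ of $x^me^{-f}\,dx/x$, for $m\in M$, and its structure as a $D$-module is given by
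\begin{equation}\label{eq:rel}
m\,\Phi_m=\sum_ia_i\,c_i\,\Phi_{m+a_i},\qquad \partial_i\Phi_m=-\Phi_{m+a_i}.
\end{equation}
It is the Fourier transform of the direct image of $\mathcal O_T$ under the embedding $x\mapsto(x^{a_i})_i$. Let $\cH_A\subseteq\cG$ be the Fourier transform of the minimal extension, see \cite{RW}. This is a simple holonomic module. Its support $Z_A\subseteq\A^n$ is irreducible and $T$-stable, and it is the support of each nonzero section. Put $\kappa(A)=\codim Z_A$.

\begin{lem}\label{lem:nest}
The nonzero class $\Phi_m$ lies in $\cH_A$ for every interior lattice point $m$ of $K$. Moreover, $Z_A\subseteq\overline{T\cdot Z_{A/U}}$ for every $U$.
\end{lem}

\begin{proof}
The inverse Fourier transform of $\cG/\cH_A$ is supported on the boundary of $T$. So each set $J(m)=\{w\in\N A:\Phi_{m+w}\in\cH_A\}$ is a nonempty ideal of the monoid $\N A$. If the first claim fails, choose an interior $m$ for which $J(m)$ is proper and maximal with this property. Then $J(m)$ is prime, so its complement lies in a proper face of $K$. Apply to \eqref{eq:rel} a nonzero linear form that is nonnegative on $K$ and vanishes on this face. This gives $\Phi_m\in\cH_A$, a contradiction.

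For the second claim, let $p$ be a $T$-semi-invariant polynomial vanishing on $Z_{A/U}$, and let $m$ be interior. Then $p^e\Phi_{\bar m}=0$ for some $e$, so the corresponding form on $\bar T$ is exact. Choose a splitting $T=\bar T\times T_U$, where $T_U=\Hom(U,\C^*)$. Substitute $y\cdot c$ for $c$, with $y\in T_U$, and multiply by $dy/y$ and a suitable character of $y$. We obtain $p^e\Phi_m=0$.
\end{proof}

If some $a_i$ is not in the span of the other vectors, we call it a \emph{coloop}. In that case $\cH_A$ is the exterior product of the module of the other vectors with the delta module at $c_i=0$.

Suppose that $A$ has no coloops. Then no coordinate is constant on the affine spaces $L_m=\{\lambda\in\C^n:A\lambda=m\}$. Let the Weyl algebra act on the direct sum of the spaces of meromorphic functions on the $L_m$ by
\[
(c_i\phi)(\lambda)=\phi(\lambda+e_i),\qquad(\partial_i\phi)(\lambda)=-(\lambda_i-1)\,\phi(\lambda-e_i).
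\]
By \eqref{eq:rel}, the assignment $\Phi_m\mapsto\Gamma(\lambda):=\prod_i\Gamma(\lambda_i)$ on $L_m$ is a homomorphism. It is injective on the simple module $\cH_A$. We call it the \emph{Mellin realization}. In it, $c_i$ acts invertibly and $c_i\partial_i$ acts by $-\lambda_i$. In particular, $Z_A$ meets $(\C^*)^n$.

\subsection{Restriction to orbits}

The next computation follows the method of Denef and Loeser \cite{DL}.

\begin{lem}\label{lem:orbit}
Let $A$ be a lift of $\bar A$ with kernel $U$ of rank $k$. For generic $c$, let $\Sigma=\{y\in T/\bar T:y\cdot c\in Z_{\bar A}\}$.
\begin{enumerate}
\item If $\Sigma=\varnothing$, then $\nu(A,U)=0$.
\item If $k=\kappa(\bar A)$, then $\nu(A,U)=\rho\,|\Sigma|$, where $\rho\ge1$ depends only on $\bar A$.
\item If $\kappa(\bar A)=0$ and $k=1$, then $\nu(A,U)>0$.
\end{enumerate}
In particular, $A$ is thin if and only if $\kappa(A)\ge1$.
\end{lem}

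\begin{proof}
Restrict $\cH_{\bar A}$ along $T_U\to\A^n$, $y\mapsto y\cdot c$. This map is non-characteristic for generic $c$. By base change, the de Rham cohomology of the restriction is that of the intersection complex of $T_U\times\operatorname{Spec}\C[\bar K\cap\bar M]$, twisted by $e^{-f}$.

Stratify by the tori $T_U\times O_{\bar\theta}$, where $\bar\theta$ runs over the faces of $\bar K$. The stalks of the intersection complex have Euler characteristic $g_{\bar\theta}(1)$ up to a common sign \cite{DL}. The twisted Euler characteristic of a torus of dimension $e$ is $(-1)^e$ times the $e$-dimensional normalized volume of the convex hull of $0$ and the exponents \cite{AS}. This volume is zero unless the face of $K$ over $\bar\theta$ has $U$ in its span. Hence the restriction has Euler characteristic $\nu(A,U)$, when de Rham cohomology is centred in degree zero.

This proves (1). In case (2), the generic orbit meets $Z_{\bar A}$ transversally in general points, so the restriction is a sum of $\rho\,|\Sigma|$ delta modules. The last assertion is the case $U=0$ of (1) and (2).

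In case (3), suppose that the Euler characteristic is zero. By Deligne's index formula, the restriction has no singular point in $\C^*$ and is regular at $0$ and $\infty$. So on a dense open set $\Omega\times T_U$, the module $\cH_{\bar A}$ has the form $\mathcal V[y^{\pm1}]$, where $y\partial_y$ acts on $\mathcal V$ by a horizontal endomorphism. Its eigenvalues are constant. After clearing denominators, we find an eigenvector of $y\partial_y$ in $\cH_{\bar A}$. Since $\kappa(\bar A)=0$, there are no coloops, and we can use the Mellin realization. There $y\partial_y$ acts by a nonconstant affine function of $\lambda$, which has no eigenvector.
\end{proof}

Note that $\Sigma\neq\varnothing$ means that $T\cdot Z_{\bar A}$ is dense. In that case $k\ge\kappa(\bar A)$. Choosing $\kappa(\bar A)$ cocharacters of $T$ transversal to $Z_{\bar A}$ at a general point, we also obtain
\begin{equation}\label{eq:inter}
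\text{a quotient $A'$ of $A$ that lifts $\bar A$ with kernel $U'$ of rank $\kappa(\bar A)$, with $\nu(A',U')>0$.}
\end{equation}

\subsection{The Cayley functional of the support}

The first half of the next proof is Kapranov's Horn uniformization \cite{Kap}. The second half is an elementary form of the computation of orders in microlocal analysis \cite{SKKO}.

\begin{prop}\label{prop:order}
If $\kappa=\kappa(A)\ge1$, then there is a Cayley functional $\varphi$ with
\[
2\mu_A(\varphi)\ge\rk_A\varphi+\kappa .
\]
A generic conormal vector of $Z_A$ has support $F=F_\varphi$, and $Z_A$ is the closure of $T\cdot\{c:\sum_{i\in F}c_ia_i=0\}$.
\end{prop}

\begin{proof}
Splitting off a coloop lowers $\mu$, $\rk$ and $\kappa$ by one each, so we may assume that there are none. Fix an interior lattice point $m$. Let $(c,\xi)$ be a generic conormal vector of $Z_A$, let $F$ be the support of $\xi$, and put $z_i=c_i\xi_i$. Let $\Lambda_F$ be the lattice of relations supported in $F$.

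The principal symbol of every operator killing $\Phi_m$ vanishes at $(c,\xi)$. The Euler operators give $z\in\Lambda_{F,\C}$. For $\gamma=\gamma_+-\gamma_-\in\Lambda_F$, the operator $(-\partial)^{\gamma_+}-(-\partial)^{\gamma_-}$ gives $\sum\gamma_i=0$ and $\xi^\gamma=1$. Thus $c^\gamma=z^\gamma$ for all $\gamma\in\Lambda_F$.

The pairs $(c,z)$ satisfying these conditions form an irreducible variety of dimension $n$, so it is dense in the conormal variety of $Z_A$. This proves the description of $Z_A$. More precisely, let
\[
\psi:\Lambda_{F,\C}\dashrightarrow\Hom(\Lambda_F,\C^*),\qquad\psi(z)(\gamma)=z^\gamma,
\]
and let $Z_0$ be the closure of its image. Then $Z_0$ has codimension $\kappa$, its preimage is $Z_A\cap(\C^*)^n$, and its conormal variety is the closure of the set of pairs $(\psi(z),z)$.

Let $I\subset\C[\Lambda_F]$ be the ideal of $Z_0$. A power of $I$ kills $\Phi_m$ in the Mellin realization. So some nonzero element of $\C[\Lambda_F]\,\Phi_m$ is killed by $I$. It has the form $R(\lambda)\Gamma(\lambda)$, where $R$ is a linear combination of the rational functions $\Gamma(\lambda+\gamma)/\Gamma(\lambda)$ with $\gamma\in\Lambda_F$.

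Fix a generic $\lambda^0\in L_m$ and put $\lambda=\lambda^0+z$ with $z\in\Lambda_{F,\C}$. For large $z$,
\[
\frac{\Gamma(\lambda+\gamma)}{\Gamma(\lambda)}=z^\gamma\Big(1+\sum_{i\in F}\frac{\gamma_i^2/2+\gamma_i(\lambda_i^0-1/2)}{z_i}+\cdots\Big).
\]
Since $z^\gamma$ has degree zero, the leading homogeneous part $R_0$ of $R$ has degree $-o$ for an integer $o\ge0$. For $p=\sum p_\gamma c^\gamma\in I$, we have $\sum p_\gamma R(\lambda+\gamma)\Gamma(\lambda+\gamma)=0$ and $\sum p_\gamma z^\gamma=0$. Put $\pi(z)=\sum p_\gamma z^\gamma\gamma$. The terms of degree $-o-1$ give
\begin{equation}\label{eq:transport}
\frac{\partial_{\pi(z)}R_0}{R_0}+\sum_{i\in F}\frac{\pi_i(z)}{z_i}\Big(\lambda^0_i-\frac12\Big)+\frac12\sum_{i\in F}\frac{\partial\pi_i}{\partial z_i}=0 .
\end{equation}

The vector $\pi(z)$ is the logarithmic differential of $p$ at $\psi(z)$. Choose a generic $z^0$, and choose $p$ with $\pi(z^0)=z^0$. For $z$ near $z^0$, the vector $\pi(z)$ is conormal at $\psi(z)$, so $\psi(\pi(z))=\psi(z)$. As $\pi$ factors through $\psi$, it follows that $\pi\circ\pi=\pi$. Hence the differential of $\pi$ at $z^0$ is a projection of rank $\dim Z_0=\rk\Lambda_F-\kappa$. The last sum in \eqref{eq:transport} is its trace. Evaluating \eqref{eq:transport} at $z^0$ therefore gives
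\[
\sum_{i\in F}\lambda_i^0=o+\frac{|F|-\rk\Lambda_F+\kappa}{2}.
\]
So the left side takes only countably many values for generic $\lambda^0$, and it must be constant on $L_m$. This means that the indicator function of $F$ comes from a Cayley functional $\varphi$. The equation then reads $2\varphi(m)=2o+\rk_A\varphi+\kappa$. Since $F$ does not depend on $m$, the inequality follows.
\end{proof}

\begin{lem}\label{lem:hall}\
\begin{enumerate}
\item If $B$ is homogeneous of rank $D$, then $\kappa(B)\ge2\codeg(\conv B)-D$.
\item Let $A$ be a lift of $\bar A$ with $\nu(A,U)>0$. Then $2\mu_{\bar A}(\varphi)\le\rk_A\varphi$ for every Cayley functional $\varphi$ of $\bar A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may again remove the coloops. Then $Z_B$ meets $(\C^*)^n$, so \eqref{eq:inter} applies to the lift of $B$ given by the standard basis of $\Z^n$. By \eqref{eq:limit}, we obtain a lattice polytope of dimension $D+\kappa(B)-1$ that is not thin and has codegree at least $\codeg(\conv B)$. It is not trivially thin, which is the claim.

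(2) Let $F=F_\varphi$, and let $W$ be the saturated lattice spanned by $U$ and the $a_i$ with $i\notin F$. Then $A/W$ consists of zero vectors and a homogeneous configuration $B$ indexed by $F$, whose codegree is $\mu_{\bar A}(\varphi)$. By Lemmas~\ref{lem:orbit}(1) and~\ref{lem:nest}, the set $T\cdot Z_{A/W}$ is dense. Thus $T\cdot Z_B$ is dense in $\A^F$. The torus $T$ acts on $\A^F$ through a torus of dimension $\rk_A\varphi$, and a subtorus of dimension $\rk B$ preserves $Z_B$. So $\kappa(B)\le\rk_A\varphi-\rk B$. Now apply (1).
\end{proof}

\section{Twists}\label{sec:twist}

We follow \cite{KN} in computing a Hodge--Deligne polynomial in two ways. Let $h^*(P;u,v)$ be the bivariate $h^*$-polynomial of \cite{KS,KN}. It has total degree at most $d+1$, and its part of degree $d+1$ is
\begin{equation}\label{eq:biv}
\ell^*(P;u,v)=v^{d+1}\ell^*_P(u/v)=\sum_{F\le P}(-1)^{d-\dim F}g_{[F,P]^*}(uv)\,h^*(F;u,v).
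\end{equation}
For a function $f$ on a variety $Y$ that has degree one for some $\C^*$-action, put
\[
e(Y,f)=E(f^{-1}(0);u,v)-E(f^{-1}(1);u,v),
\]
where $E$ is the Hodge--Deligne polynomial. Counting fibres shows that $e(Y\times Y',f+f')=e(Y,f)\,e(Y',f')$, and the same identity holds in families. For generic $f$ with Newton polytope $P\times\{1\}$, the hypersurface formula in \cite[Section~2.2]{KN} says that $e((\C^*)^{d+1},f)=(-1)^{d+1}h^*(P;u,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Put $r=\codeg\bar F$ and $k=\dim U$. We work in homogeneous coordinates and identify $U$ with its lattice. Since $P$ is spanning, $M/U=M_F\oplus M_G$, where the summands are generated by the images of the lattice points of $F$ and of $G$. If $k=0$, then $P$ is a free join and $\ell^*_F=Vt^r$. The claim then follows from the multiplicativity of $\ell^*$, see \cite{KN}.

Let $k\ge1$, and choose a splitting $M=U\oplus M_F\oplus M_G$. A generic polynomial with Newton polytope $P$ has the form $f=f_F(y,x)+f_G(y,z)$ with $y\in T_U$. Let $B$ be the configuration of the images of the lattice points of $F$ in $M_F$. It has rank $2r-k$, so $\kappa(B)\ge k$ by Lemma~\ref{lem:hall}(1). Hence the set $\Sigma=\{y:f_F(y,\cdot)\in Z_B\}$ is finite.

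Let $\theta$ run over the faces of the cone over $\bar F$, with torus orbits $O_\theta$, and let $F_\theta$ be the face of $F$ over $\theta$. Put
\[
\epsilon(y)=\sum_\theta g_\theta(uv)\,e(O_\theta,f_F(y,\cdot)).
\]
The weights $g_\theta(uv)$ are the stalks of the intersection complex. So $\epsilon$ is the fibrewise Hodge--Deligne polynomial of a class in the Grothendieck ring of mixed Hodge modules \cite{Sai} on the coefficient space. Up to constant classes and a Tate twist, this class is the Radon transform of the intersection complex of the projective toric variety of $B$.

By \cite{Bry}, the only nonconstant constituent of the Radon transform corresponds to $\cH_B$. A variation of Hodge structure with trivial monodromy is constant, so our class is constant outside $Z_B$. By \eqref{eq:biv}, its Hodge--Deligne polynomial there is $\pm\ell^*(\bar F;u,v)$. This is zero because $\bar F$ is trivially thin. Consequently only the points of $\Sigma$ contribute when we integrate over $T_U$.

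Put $\epsilon_0=\sum_{y\in\Sigma}\epsilon(y)$. For $y\in\Sigma$, the polynomial $f_G(y,\cdot)$ is generic with Newton polytope $\bar G$. We obtain
\begin{align}
\sum_\theta g_\theta(uv)\,e(T_U\times O_\theta,f_F)&=\epsilon_0,\label{eq:int1}\\
\sum_\theta g_\theta(uv)\,e(T_U\times O_\theta\times\Hom(M_G,\C^*),f)&=(-1)^{\dim\bar G+1}\,\epsilon_0\,h^*(\bar G;u,v).\label{eq:int2}
\end{align}

Pull \eqref{eq:int1} back along the $p$-th power map of $T_U$. The right side is multiplied by $p^k$. On the left, the faces $F_\theta$ to which $U$ is not parallel contribute $O(p^{k-1})$. The remaining terms agree with the corresponding terms of \eqref{eq:biv} for $F^{(p)}$, whose other terms are also $O(p^{k-1})$. So $\epsilon_0=\lim p^{-k}\ell^*(F^{(p)};u,v)$. The polytope $F^{(p)}$ has dimension $2r-1$ and codegree at least $r$. Its bivariate local $h^*$-polynomial is therefore a multiple of $(uv)^r$. Evaluating at $u=v=1$, as in \eqref{eq:limit}, gives $\epsilon_0=V(uv)^r$.

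Finally, consider \eqref{eq:int2}. Since $U$ is parallel to $G$, the polytope $\conv(F_\theta\cup G)$ has full dimension for the torus in the term of $\theta$. If $\theta$ is a proper face, then $\deg g_\theta<\frac12\codim\theta$, so this term has total degree less than $d+1$. The part of degree $d+1$ of \eqref{eq:int2} thus reads $\ell^*(P;u,v)=V(uv)^r\ell^*(\bar G;u,v)$.
\end{proof}

\section{Finiteness}\label{sec:finite}

\subsection{Dense sequences of lifts}

A sequence $A_j$ of lifts of a fixed $\bar A$, with kernels $U_j$, is \emph{dense} if each nonzero integral linear form on $\bar\Lambda$ vanishes on $\Lambda_j$ for only finitely many $j$. By Weyl's criterion, each nonempty open subset of $\bar\SS$ then meets $\SS_j$ for all large $j$. Density is inherited by the contractions $A_j/\tau$.

Every sequence of configurations with $n$ vectors has a subsequence that is a dense sequence of lifts. Indeed, take for $\bar\Lambda$ a primitive sublattice of $\Z^n$ of minimal rank that contains infinitely many $\Lambda_j$. From now on we pass to subsequences freely. In particular, $k=\rk U_j$ is constant.

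\begin{lem}\label{lem:robust}
If $A_j$ is a dense sequence with $\nu(A_j,U_j)>0$, then $A_j$ is not thin for large $j$.
\end{lem}

\begin{proof}
Otherwise Proposition~\ref{prop:order} gives Cayley functionals $\varphi_j$ with $2\mu_{A_j}(\varphi_j)>\rk_{A_j}\varphi_j$, and we may assume that $F_{\varphi_j}=F$ is constant. The form $\sum_{i\in F}\lambda_i$ vanishes on every $\Lambda_j$, hence on $\bar\Lambda$. So $\varphi_j$ comes from a Cayley functional $\varphi$ of $\bar A$. The sums in \eqref{eq:mu} are integers, so density gives $\mu_{A_j}(\varphi_j)=\mu_{\bar A}(\varphi)$ for large $j$. This contradicts Lemma~\ref{lem:hall}(2).
\end{proof}

\begin{lem}\label{lem:large}
Let $A_j$ be a dense sequence, and let $\sigma$ be admissible and transversal for all $j$. If $i_{A_j}(\sigma)\to\infty$, then $\nu(A_j)$ is unbounded.
\end{lem}

\begin{proof}
The points of $\SS_j$ supported in $\sigma$ form a finite group of order at least $i_{A_j}(\sigma)$. We may assume that the order of each coordinate character on this group is either bounded or tends to infinity. Let $\tau\subseteq\sigma$ be the nonempty set of coordinates of the second kind, and let $H_j$ be the subgroup of points supported in $\tau$. It has bounded index, so each coordinate in $\tau$ has order tending to infinity on $H_j$. Hence, for large $j$, at least half of the points of any coset of $H_j$ in $(\R/\Z)^\tau$ have no zero coordinate.

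The set $\sigma\setminus\tau$ is admissible and transversal for the lift $A_j/\tau$ of $\bar A/\tau$. By Lemmas~\ref{lem:adm} and~\ref{lem:robust}, $A_j/\tau$ is not thin for large $j$. By Lemma~\ref{lem:box}, it has an independent set $\sigma'$ with essential contraction that is the support of a point of its torus. The preimage of this point in $\SS_j$ is a coset of $H_j$. So $b_0(\tau\cup\sigma')\ge|H_j|/2$, and Lemma~\ref{lem:box} gives $\nu(A_j)\ge|H_j|/2$.
\end{proof}

\begin{prop}\label{prop:codim}
Let $A_j$ be a dense sequence with $0<\nu(A_j)\le N$. Then $k=\kappa(\bar A)$, and the numbers $\nu(A_j,U_j)$ are positive and bounded.
\end{prop}

\begin{proof}
Since $Z_{A_j}=\A^n$, Lemma~\ref{lem:nest} shows that $T_j\cdot Z_{\bar A}$ is dense. So $k\ge\kappa(\bar A)$. By \eqref{eq:inter} and Lemma~\ref{lem:adm}, there is an admissible set $\sigma$ with $\rk E_\sigma=\kappa(\bar A)$ such that $A_j$ is injective on $E_\sigma$. We may assume that it does not depend on $j$.

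Suppose that $\sigma$ is any admissible set with $\rk E_\sigma<k$ such that $A_j$ is injective on $E_\sigma$. We claim that the lattices $E_{\sigma'}$ span $\bar\Lambda$ rationally, where $\sigma'\supset\sigma$ runs over the admissible sets with $\rk E_{\sigma'}=\rk E_\sigma+1$. Let $h$ be a nonzero rational linear form on $\bar\Lambda/E_\sigma$. Its kernel defines a lift of $\bar A/\sigma$ with kernel of rank one. As $\bar A/\sigma$ is not thin, Lemmas~\ref{lem:orbit}(3) and~\ref{lem:adm} give an admissible transversal set $\sigma''$ for this lift. Then $\sigma'=\sigma\cup\sigma''$ is admissible for $\bar A$, has the required rank, and $h$ does not vanish on $E_{\sigma'}$. This proves the claim.

Choose a primitive linear form on $U_j$ that vanishes on $A_jE_\sigma$, and let $h_j$ be its pullback to $\bar\Lambda$. It is nonzero and vanishes on $\Lambda_j$, so by density the sequence $h_j$ is unbounded. By the claim, we may assume that there is one set $\sigma'$ such that the index of $h_j(E_{\sigma'})$ in $\Z$ is finite and tends to infinity. In particular, $A_j$ is injective on $E_{\sigma'}$.

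If $k>\kappa(\bar A)$, we repeat this step until the rank is $k$. The last set is transversal, and its index $i_{A_j}$ tends to infinity. This contradicts Lemma~\ref{lem:large}. Hence $k=\kappa(\bar A)$. Now $\nu(A_j,U_j)>0$ by Lemma~\ref{lem:orbit}(2), and it is bounded by Lemmas~\ref{lem:adm} and~\ref{lem:large}.
\end{proof}

\subsection{The face is proper}

For a homogeneous configuration $B$, let $\nabla_B$ be the closure of $T\cdot\{c:\sum c_ib_i=0\}$. This is the cone over the dual variety of the projective toric variety of $B$. We use two known results.

\begin{thm}[Furukawa--Ito \cite{FI}]\label{thm:FI}
Let $B$ be homogeneous, with lattice $M$, and let $k=\codim\nabla_B$. Then there are a partition $[n]=F_1\sqcup\dots\sqcup F_q$ into nonempty sets and a primitive sublattice $W\subset M$ of rank $q-k$ such that $B/W$ is the direct sum of homogeneous configurations $B_1,\dots,B_q$ indexed by the $F_i$.
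\end{thm}

In the terminology of \cite{FI}, $B$ is a Cayley sum of $q$ sets whose projection along $W$ is of join type, and the dual defect is $(q-1)-\rk W$. Repeated points do not affect the statement.

\begin{thm}[Esterov \cite{Est}]\label{thm:Est}
Call a tuple of $q$ lattice polytopes in $\R^q$ irreducible if any $i$ of them, for $0<i<q$, have a Minkowski sum of dimension greater than $i$. Up to $\mathrm{GL}_q(\Z)$ and translations, there are only finitely many irreducible tuples of given positive mixed volume.
\end{thm}

\begin{prop}\label{prop:proper}
In Proposition~\ref{prop:codim}, suppose that $k\ge1$. Then the Cayley functional of $\bar A$ given by Proposition~\ref{prop:order} has $F_\varphi\ne[n]$.
\end{prop}

\begin{proof}
Suppose that $F_\varphi=[n]$. Then $\bar A$ is homogeneous, and $Z=Z_{\bar A}$ equals $\nabla_{\bar A}$ and has codimension $k$. Apply Theorem~\ref{thm:FI} to $\bar A$. We obtain $\bar W\subset\bar M$ of rank $q-k$ and blocks $B_1,\dots,B_q$. Let $T'=\Hom(\bar M/\bar W,\C^*)$ and $\nabla=\prod\nabla_{B_i}$.

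A relation of $\bar A$ restricts to a relation of each $B_i$, so $Z\subseteq\overline{\bar T\cdot\nabla}$. Since $T'$ preserves $\nabla$, the right side has codimension at least $\codim\nabla-(q-k)\ge k$. We conclude that equality holds and that each $\nabla_{B_i}$ is a hypersurface $\{\Delta_i=0\}$. Moreover, a general point of $Z$ is moved into $\nabla$ by a fixed finite number of elements of $\bar T/T'$.

The Newton polytope of $\Delta_i$ is parallel to the relation lattice $\Lambda_{B_i}$ and has full dimension in it. Indeed, the logarithmic conormal vectors of $\nabla_{B_i}$ include all general relations.

Let $W_j\subset M_j$ be the preimage of $\bar W$. It has rank $q$. The map $A_j$ sends $\Lambda'=\bigoplus\Lambda_{B_i}$ to $W_j$. Let $Q_{ij}\subset(W_j)_\R$ be the image of the Newton polytope of $\Delta_i$, up to translation. For generic $c$, consider the system
\[
\Delta_1(y\cdot c)=\dots=\Delta_q(y\cdot c)=0,\qquad y\in T_j/T'=\Hom(W_j,\C^*).
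\]
By Lemma~\ref{lem:orbit}(2) and Proposition~\ref{prop:codim}, its number of solutions is positive and bounded. The solutions are simple by generic transversality.

The Newton polytopes of this system are the $Q_{ij}$, and it is nondegenerate in the sense of Bernstein \cite{Ber}. To see this, note that initial forms of the $\Delta_i$ involve disjoint sets of variables. They define a subset of $(\C^*)^n$ that is empty or of codimension $q$. For a nonzero weight on $W_j$, this subset is stable under a subtorus of $T_j$ of codimension $q-1$, so it misses the generic $T_j$-orbit. Hence $\MV(Q_{1j},\dots,Q_{qj})$ is positive and bounded.

Let $I\subsetneq[q]$ be a maximal proper subset with $\dim\sum_{i\in I}Q_{ij}=|I|$. It may be empty, and we may assume that it does not depend on $j$. Let $W_{I,j}\subset W_j$ be the primitive sublattice parallel to this sum. The images of the other $Q_{ij}$ in $W_j/W_{I,j}$ form an irreducible tuple. Its mixed volume divides that of the whole tuple. By Theorem~\ref{thm:Est}, we may identify the lattices $W_j/W_{I,j}$ so that this tuple is constant up to translations.

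The maps $\Lambda'\to W_j/W_{I,j}$ are then bounded on the edges of the Newton polytopes of all the $\Delta_i$. These edges span $\Lambda'$ rationally, so we may assume that the maps are constant. They vanish on $\Lambda_j$, hence by density on $\bar\Lambda$. This means that $U_j\subseteq W_{I,j}$. In particular, $I\ne\varnothing$.

It follows that $\bar A$ maps $\bigoplus_{i\in I}\Lambda_{B_i}$ into the lattice $W_{I,j}/U_j$, which has rank $|I|-k$. So the closure $Z'$ of $\bar T\cdot\prod_{i\in I}\nabla_{B_i}$, in the coefficient space of the blocks in $I$, has codimension at least $k$. The variety $Z$ lies in the product of $Z'$ with the coefficient space of the other blocks. Both are irreducible and $\codim Z=k$, so they are equal. Then all conormal vectors of $Z$ vanish on the blocks outside $I$. This contradicts $F_\varphi=[n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

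Let $P$ be a spanning $d$-polytope with $0<\ell^*_P(1)\le N$ that is not a twist. We write $\mu_P$ and $\rk_P$ for the invariants of the configuration of all its lattice points. By Lemma~\ref{lem:hall}(2) with $U=0$ and by \eqref{eq:tight},
\begin{equation}\label{eq:strict}
2\mu_P(\varphi)\le\rk_P\varphi\quad\text{for all $\varphi$, with strict inequality unless $\varphi$ is the height.}
\end{equation}

We first replace $P$ by a set of lattice points whose size is bounded in terms of $d$. By \cite{AHN}, the lattice is generated by such a set $A_0\subseteq P$. We add to $A_0$ the vertices of a lattice simplex of maximal volume in $P$. There are at most $2^{d+1}$ Cayley functionals $\varphi$ of $A_0$, and we treat each of them as follows.
\begin{itemize}
\item If $\varphi$ is not a Cayley functional of $P$, we add a vertex of $P$ on which $\varphi\notin\{0,1\}$.
\item Otherwise we add $\rk_P\varphi$ independent points with $\varphi=1$. We also add at most $2d$ vertices whose cone contains in its interior a lattice point attaining $\mu_P(\varphi)$. These exist by Steinitz's theorem.
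\end{itemize}
The resulting configuration $A$ has bounded size. Each of its Cayley functionals is one of $P$, with the same values of $\mu$ and $\rk$. So \eqref{eq:strict} holds for $A$. By Proposition~\ref{prop:order}, $A$ is not thin. Moreover, $\nu(A)\le N$, because $\ell^*$ is monotone under inclusion of polytopes of the same dimension \cite{BKN}.

Now suppose that there are infinitely many non-isomorphic such polytopes $P_j$. Their volumes tend to infinity \cite{LZ}, and so do the volumes of their largest simplices. We may therefore assume that the configurations $A_j$ are pairwise non-isomorphic, have the same size, and form a dense sequence of lifts of some $\bar A$ with $k\ge1$.

By Proposition~\ref{prop:codim}, $\kappa(\bar A)=k$. By Propositions~\ref{prop:order} and~\ref{prop:proper}, $\bar A$ has a Cayley functional $\varphi$ other than the height with $2\mu_{\bar A}(\varphi)\ge\rk_{\bar A}\varphi+k$. Pulling it back to $A_j$, we get
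\[
2\mu_{A_j}(\varphi)\ge2\mu_{\bar A}(\varphi)\ge\rk_{\bar A}\varphi+k\ge\rk_{A_j}\varphi .
\]
This contradicts \eqref{eq:strict} for $A_j$. \qed

\section{Applications}\label{sec:appl}

\subsection{All polytopes with a given Hodge vector}

\begin{cor}
Fix $d$ and a nonzero vector $h$ of length $l$. There is a finite list of spanning lattice polytopes such that every $d$-dimensional spanning lattice polytope with Hodge vector $h$ arises from a member of the list by at most $(d-l)/2$ twists. If the entries of $h$ are coprime, then all these twists have multiplicity one.
\end{cor}

\begin{proof}
Let $P$ be a twist of $\bar G$. Then $\bar G$ is spanning and has dimension $d-2\codeg\bar F$. By Theorem~\ref{thm:twist}, its Hodge vector is $h/V$, so its dimension is at least $l$. Apply Theorem~\ref{thm:main} and induction on $d$.
\end{proof}

One motivation of \cite{KN} is to recognize when a Hodge vector can be realized in smaller dimension within the toric setting. By the corollary, up to the factor $V$, this is possible for all but finitely many spanning polytopes with given $d$ and $h$.

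\subsection{Polytopes of width greater than one}

Twists are Cayley polytopes, so they have lattice width one. This gives a version of Hensley's theorem in which interior lattice points are replaced by the local $h^*$-polynomial.

\begin{cor}
Let $P$ be a spanning lattice polytope of lattice width at least two that is not thin. Then the volume of $P$ is bounded in terms of $\dim P$ and $\ell^*_P(1)$.
\end{cor}

\subsection{The question of Kurylenko and Nill}

\begin{cor}
Fix $d$ and a nonzero vector $h$ of length $l$, with $d\le l+3$. For instance, let $d\le4$. Then all but finitely many $d$-dimensional spanning lattice polytopes with Hodge vector $h$ are free joins with a segment or generalized Lawrence twists by one segment.
\end{cor}

\begin{proof}
For a twist we have $\dim F+1=d-\dim\bar G\le3$, and this number is even. So $F$ is a segment. Either $U=0$, or $U$ is the direction of $F$ and $G$ is full-dimensional.
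\end{proof}

The bound on $d$ cannot be improved.

\begin{ex}
Let $F=\conv(0,2e_1,2e_2,e_3)$ and $U=\R e_3$. Then $\bar F=2\Delta_2$ has codegree $2$, and $\dim F+1=4$. The faces to which $U$ is parallel are $F$, two facets and one edge. So $V=4-2-2+1=1$.

Let $\bar G$ be a spanning $l$-dimensional polytope with an interior lattice point, placed in $l$ further coordinates, and let $G_j=[0,je_3]\times\bar G$ for $j\ge2$. By Theorem~\ref{thm:twist}, the spanning polytopes $F*G_j$ of dimension $l+4$ all have the Hodge vector of $\bar G$.

Since $G_j$ has width at least two, every Cayley functional is constant on $G_j$. It therefore vanishes on $U$, and it is constant on $F$ because $2\Delta_2$ has width two. So $F*G_j$ has only one Cayley decomposition. Both of its factors have dimension at least two, and they share a direction. Hence $F*G_j$ is neither a generalized Lawrence twist nor a free join.
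\end{ex}

\subsection{Final questions}

Theorem~\ref{thm:main} cannot hold for all dimensions at once. For odd $d$, the simplex $2\Delta_d$ has Hodge vector $(1)$ and width two, so it is not a twist. Cayley polytopes that describe linear sections of a hypersurface give further series.

\begin{question}\
\begin{enumerate}
\item Fix a nonzero Hodge vector. Do the spanning polytopes that are not twists, in all dimensions together, arise from finitely many by introducing variables that occur only linearly or quadratically?
\item Is their volume bounded by a polynomial in $\ell^*_P(1)$ in each fixed dimension?
\item Which further constructions are needed for polytopes that are not spanning?
\end{enumerate}
\end{question}

\end{document}
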